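\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{teo}[definition]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}

\title{\bf The simple multigerms from $\C^n$ to $\C^p$, $n\geq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $\A$-simple multigerms $(\C^n,S)\to(\C^p,0)$ for all $n>p$, and those of corank 1 for all $n=p$. In any corank, we prove that a simple multigerm with $n\geq p\geq3$ has a 1-parameter stable unfolding. As consequences we characterise the simple corank 1 augmentations and simultaneous augmentations and concatenations, and we obtain the exact list of simple multigerms from $\C^3$ to $\C^3$ with more than one branch.
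\end{abstract}

\section{Introduction}

Simple monogerms with $n\geq p$ were classified by Goryunov \cite{Gor}. Explicit lists for $p=2$ and for $n=p=3$ are given in \cite{Rie}, \cite{RR} and \cite{MT}. Germs with several branches have mostly been classified by codimension, using the operations of augmentation and concatenation. In this way Cooper, Mond and Wik Atique \cite{CMW} obtained the corank 1 multigerms of $\A_e$-codimension 1, and Oset Sinha, Ruas and Wik Atique \cite{ORW1} those of codimension 2.

We call a multigerm $f:(\C^n,S)\to(\C^p,0)$ \emph{simple} if it is $\A$-finite and a small representative of its versal unfolding contains only finitely many $\A$-classes of multigerms. Nishimura \cite{Nis} bounded the multiplicity of a simple multigerm. In \cite{ORW}, Oset Sinha, Ruas and Wik Atique gave criteria for the operations above to produce simple germs, and a list of candidates for the simple corank 1 multigerms from $\C^3$ to $\C^3$. Breva Ribes and Oset Sinha later decided the simplicity of an augmentation of a monogerm when the monogerm has codimension 1 or the augmenting function is Morse \cite{BO1}. They also classified the simple corank 1 augmentations from $\C^4$ to $\C^4$ \cite{BO2}.

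Here we give the classification for every $n\geq p$ and any number of branches, assuming corank 1 only when $n=p$. Section 2 fixes the notation. In Section 3 we show that simple multigerms with $p\geq3$ have 1-parameter stable unfoldings, and that non-stable simple multigerms with $n>p$ have corank 1. Section 4 contains the main result, Theorem \ref{main}, which lists the simple corank 1 multigerms having such an unfolding. Section 5 treats the remaining ones, which have $p=2$. In the last section we specialise to $n=p=3$. It turns out that the list in \cite{ORW} contains non-simple germs, and that it omits an infinite series and six further classes.

When $n=p\leq3$ the corank hypothesis excludes only monogerms, which are known. For $n=p\geq4$ we do not classify multigerms with a corank 2 branch, although Theorem \ref{opsu} applies to them.

We rely on Damon's description of germs as sections of discriminants \cite{Dam} and on Arnold's normal form for a generic function on a wave front \cite{Arn}. Functions on a single discriminant are studied in \cite{Gor2} and \cite{Fra}, and linear parts of liftable vector fields are used to detect moduli in \cite{ORW3}. We claim no novelty for the monogerms in our lists.

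\section{Notation}

All germs are holomorphic, $n\geq p$, and submersive branches are discarded. We write $\OO$ for the local ring in use and $\M$ for its maximal ideal. If $f=\{f_1,\dots,f_r\}$ is simple, then so are its sub-multigerms and all nearby multigerms in any unfolding.

The fibres $X_i=f_i^{-1}(0)$ of a simple multigerm are $\mathcal K$-simple isolated complete intersections. By Giusti \cite{Giu} these are weighted homogeneous and of three kinds:
\begin{itemize}
\item the hypersurfaces $A_k,D_k,E_6,E_7,E_8$ (corank 1);
\item certain curves in $\C^3$, with Tjurina number $\tau\geq5$ ($n=p+1$);
\item certain fat points in $\C^2$, with $\tau\geq4$ ($n=p$).
\end{itemize}
\emph{We assume from now on that the $X_i$ are of these kinds}, and call their list the type of $f$. Then $f$ is simple if it is stable. It is also simple if $p=1$, since each branch can then be put in normal form by a change of coordinates in the source.

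Let $F_i$ be the miniversal deformation of $X_i$, with base $\Lambda_i$. Put $\Lambda=\prod\Lambda_i$ and $K=\dim\Lambda=\sum\tau(X_i)$. Let $F$ be the stable multigerm over $\Lambda$ defined by the $F_i$, and $V$ its discriminant. The module $\Theta$ of vector fields tangent to $V$ has $K$ generators, $\tau(X_i)$ of them on $\Lambda_i$. They vanish at $0$ and are liftable over $F$ \cite[Chapter 6]{Loo}.

The multigerm $f$ is induced from $F$ by a map $\gamma:(\C^p,0)\to\Lambda$. The least number of parameters in a stable unfolding of $f$ is
$$\nu(f)=K-\operatorname{rank}d\gamma(0).$$
Choose $z:(\C^p,0)\to(\C^d,0)$ such that $(\gamma,z)$ is an embedding, with image $H$. Then $f$ is the restriction $f_H$ of $F\times\mathrm{id}$ to the preimage of $H$, and unfoldings of $f$ correspond to deformations of $H$. Let $T(H)$ be the module of normal components along $H$ of the fields in $\Theta+\M\langle\partial/\partial z\rangle$.

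Let $G$ be the group of diffeomorphism germs of $\Lambda\times\C^d$ preserving $V\times\C^d$. The $N$-jets of its elements lie in an algebraic group whose Lie algebra consists of the $N$-jets of $\Theta+\M\langle\partial/\partial z\rangle$ (see \cite{Mul}). In particular $G$ preserves $0\times\C^d$. The linear maps it induces on $\Lambda$ lie in an algebraic group $\Gamma$ with $\dim\Gamma\leq K$, whose Lie algebra consists of the linear parts of $\Theta$. The next lemma is a form of Damon's theorem.

\begin{lem}\label{damon}
i) If $f_H\sim_\A f_{H'}$, then an element of $G$ takes $H$ to $H'$.

ii) Suppose that in a connected family $H_s$ the velocity lies in $T(H_s)$, with coefficients holomorphic in $s$. Then the $f_{H_s}$ are $\A$-equivalent. This holds in particular if $T(H_s)$ is a constant module containing the velocities.
\end{lem}
\begin{proof}
i) An equivalence is a diffeomorphism $h:H\to H'$ covered by an isomorphism of families, which takes branch $i$ to some branch $i'$. Consider the pull-back of $F_i$ to $\Lambda\times\C^d$. Over $H$ it is induced from $F_{i'}$ by a component of $h$. By the extension property of versal deformations \cite[II.1]{GLS}, this component extends to a map $\Psi_i:\Lambda\times\C^d\to\Lambda_{i'}$ inducing the whole pull-back. By miniversality, $d\Psi_i(0)$ has the same kernel as the projection to $\Lambda_i$. So $\Psi=(\Psi_i)$ is a submersion with kernel $0\times\C^d$, and $\Psi^{-1}(V)=V\times\C^d$. Since $dh$ maps $T_0H\cap(0\times\C^d)$ injectively into $0\times\C^d$, we can extend $z\circ h$ to a map $Z$ with $\partial Z/\partial z$ invertible. Then $(\Psi,Z)\in G$ takes $H$ to $H'$.

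ii) Integrate the vector fields and their lifts. The last assertion follows from Nakayama's lemma.
\end{proof}

\section{Stable unfoldings of simple multigerms}

\begin{teo}\label{opsu}
Let $f$ be simple, of any corank. If $p\geq3$, then $\nu(f)\leq1$, and hence $K\leq p+1$. If $p=2$, then $K\leq4$.
\end{teo}
\begin{proof}
Suppose $\nu(f)\geq2$. The source of $f$ is smooth, so $d\gamma(0)\neq0$ and $K\geq3$. After a small deformation, $\gamma$ has rank $\rho=\min(p,K-2)$. By Lemma \ref{damon} the $\Gamma$-orbit of $P=\operatorname{im}d\gamma(0)$ is an invariant of $f$. Nearby maps of rank $\rho$ realise an open set of subspaces $P$. Simplicity therefore gives $\rho(K-\rho)\leq K$. If $p\leq K-2$, this says $(p-1)(K-p-1)\leq1$, so either $p=1$, or $p=2$ and $K=4$.

If $p>K-2$, then $\ker d\gamma(0)$ has dimension $e=p-K+2\geq1$. The second derivative of $\gamma$ defines a quadratic map $q:\ker d\gamma(0)\to\Lambda/P\cong\C^2$. Take for $H$ the graph of $\gamma$. The $\Lambda$-component of an element of $G$ has the form $A\lambda+O(|\lambda|\,|(\lambda,z)|)$ with $A\in\Gamma$. Hence the orbit of $(P,q)$ under $\Gamma\times GL_e$ is an invariant of $f$. Nearby maps realise an open set of such pairs, so
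$$2(K-2)+e(e+1)\leq K+e^2.$$
This says $p\leq2$, and then $K\leq3$.
\end{proof}

\begin{prop}\label{corank}
If $n>p$, every non-stable simple multigerm has corank 1.
\end{prop}
\begin{proof}
Suppose that some fibre is a space curve $X=\{g=0\}$, where $g=(g_1,g_2)$ has components in $\M^2$. Then $p\geq2$ and $K\geq5$, so $\nu(f)=1$ by Theorem \ref{opsu}. Thus $P$ is the kernel of a linear form. Let $\ell$ be its restriction to the factor $T^1=\OO_X^2/dg(\OO_X^3)$ of $\Lambda$. Simplicity requires that, for generic $\ell$, the forms $\ell$ and $\ell\circ\delta^{\rm lin}$, $\delta\in\Theta$, span $(T^1)^*$. We show that they never do.

A lift of $\delta$ restricts to a derivation $\xi$ of $\OO_X$, say $\xi(g)=Bg$. Expanding the lifting equation to first order in the parameters gives $\delta^{\rm lin}(v)=Bv-\xi(v)$ in $T^1$. The derivations of $\OO_X$ are generated by the Euler field $E$ and the Hamiltonian field $\nabla g_1\times\nabla g_2$ \cite{Ker}, \cite{Ale}. Multiples of the latter act as zero, because it extends to every deformation of $g$. The field $hE$ acts as $h\cdot D$, where $D$ multiplies a homogeneous element by a constant depending on its weight. The socle $\Sigma$ of $T^1$ is graded, so $hD$ vanishes on $\Sigma$ when $h\in\M$. Hence the restrictions of our forms to $\Sigma$ span a space of dimension at most 2.

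It remains to see that $\dim\Sigma\geq3$. Since $X$ is a Gorenstein curve, $T^1=\operatorname{Ext}^1(\Omega^1_X,\OO_X)$ is dual to the torsion module $U$ of $\Omega^1_X$. So $\dim\Sigma=\dim U/\M U$. Contraction with $E$ kills $U$, so torsion forms have coefficients in $\M$. Therefore $\omega\mapsto d\omega(0)$ is a well defined map $U/\M U\to\bigwedge^2(\C^3)^*$. It is onto: the forms $\iota_E(dx_i\wedge dx_j)$ are torsion, and their differentials are non-zero multiples of $dx_i\wedge dx_j$.
\end{proof}

\section{Simplicity of multigerms}

In this section $f$ has corank 1 and $\nu(f)=1$. We take $d=p+1-K$. Then $H=\{\varphi=0\}$ is a hypersurface, $\varphi$ has no linear terms in $z$, and we write $f=f_\varphi$. Put
$$I(\varphi)=\langle\varphi\rangle+\Theta\varphi+\langle\partial\varphi/\partial z\rangle,\qquad
T(\varphi)=\langle\varphi\rangle+\Theta\varphi+\M\langle\partial\varphi/\partial z\rangle .$$
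By \cite{Dam}, $\A_e\text{-cod}(f)=\dim\OO/I(\varphi)$. Two functions are \emph{equivalent} if they differ by a unit and a liftable element of $G$. They then define $\A$-equivalent multigerms.

Each $\Lambda_i$ is the orbit space of a reflection group. We index its coordinates $a_2,\dots$ by their weights, which are the degrees $2=d_1<d_2\leq\cdots$ of the basic invariants. For $A_k$ the family is
$$y^{k+1}+a_2y^{k-1}+\dots+a_{k+1}+(\text{sum of squares})=0 .$$
Other branches get other letters, and we omit the index for a fold. The generators $\delta_0,\delta_1,\dots$ of $\Theta$ on $\Lambda_i$ are the gradients of the basic invariants. They have weights $d_j-2$, the field $\delta_0$ is the Euler field, and the functions $\delta_ja_2$ form a coordinate system on $\Lambda_i$ \cite{Arn}. In components,
\begin{align*}
A_2:\quad&\delta_0=(2a_2,3a_3),\quad\delta_1=(9a_3,-2a_2^2);\\
A_3:\quad&\delta_0=(2a_2,3a_3,4a_4),\quad\delta_1=(6a_3,8a_4-2a_2^2,-a_2a_3),\\
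&\delta_2=(16a_4-4a_2^2,-8a_2a_3,-3a_3^2).
\end{align*}
The source of $f_\varphi$ is smooth if and only if
\begin{equation}\label{smooth}
\text{$d\varphi(0)$ is not a multiple of $da_{\rm top}$ for any one branch,}
\end{equation}
where $a_{\rm top}$ is the constant term of the family and the zero multiple is included.

\subsection{The classification}

A monomial \emph{occurs} in a function if its coefficient is not zero. We call a branch \emph{ordinary} if its coordinate $a_2$ occurs in $\varphi$, and \emph{special} otherwise.

\begin{lem}[cf.\ \cite{Arn}]\label{split}
If $a$ denotes the coordinates of an ordinary branch, then $\varphi(a,w)$ is equivalent to $a_2+\varphi(0,w)$. This also holds with parameters.
\end{lem}
\begin{proof}
Use the flow of $\delta_0$ to make the coefficient of $a_2$ equal to 1, and join the two functions by a segment $\varphi_s$. The functions $\delta_j\varphi_s$ lie in the ideal $\langle a\rangle$. Their linear parts are independent, being triangular with respect to the weights. So they generate $\langle a\rangle$, which contains $\partial\varphi_s/\partial s$. Now integrate.
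\end{proof}

Together with the parametrised Morse lemma in $z$, this gives
\begin{equation}\label{form}
\varphi\sim\sum_{\text{ordinary branches}}a_2\;+\;\psi\;+\;(\text{sum of squares of $z$-variables}).
\end{equation}
Here $\psi$ depends only on the coordinates of the special branches and on the remaining $z$-variables. We call $\psi$, taken up to such squares, the \emph{core}, and we write $W$ for the type of the special branches. Equivalent cores give equivalent functions (\ref{form}), since a unit can be absorbed by Lemma \ref{split} and by rescaling $z$.

\begin{teo}\label{main}
A corank 1 multigerm with $\nu(f)=1$ is simple if and only if its core is equivalent to one of the following, where $\e\in\{0,1\}$.
\begin{center}
\begin{tabular}{|c|l|c|}\hline
$W$&Core&$\A_e$-cod\\\hline
$\emptyset$&a function of $z$ of type $A_\mu$, $D_\mu$ or $E_\mu$&$\mu$\\\hline
$A_1$&$B_m:\ b^m\ (m\geq2)$;\quad $C_m:\ bz+z^m\ (m\geq3)$&$m$\\
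&$F_4:\ b^2+z^3$&$4$\\\hline
$A_k$, $k\geq2$&$a_3+a_2^m$, \ $m\geq2$, and $m\leq\frac k2+1$ if $k$ is even&$m$\\\hline
$A_2$&$a_2^2+a_3^m$, \ $m\geq2$&$m+1$\\
&$a_2a_3+\e a_2^3$&$5-\e$\\\hline
$A_2A_1$&$a_3+b^2+\e a_2b$&$4-\e$\\\hline
$A_2A_2$&$a_3+b_3+\e a_2b_2$&$4-\e$\\\hline
\end{tabular}
\end{center}
The zero function of no variables counts as $A_1$ in the first row.
\end{teo}

So the simple multigerms in question arise by choosing a core, any collection of ordinary branches of types $A$, $D$, $E$, and a number of squares in (\ref{form}). The only constraints are $K+d=p+1$ and (\ref{smooth}). The proof occupies the next three subsections.

\subsection{Non-simple cores}

\begin{lem}\label{modulus}
Let $M$ be an affine space of cores with direction $M_0$. Suppose that, for some $N$, a generic $\psi\in M$ satisfies $M_0\not\subset T(\psi)+\M^N$. Then no multigerm with core in $M$ is simple.
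\end{lem}
\begin{proof}
Otherwise, by Lemma \ref{damon}, an open set of the jets of the functions (\ref{form}) with $\psi\in M$ lies in finitely many orbits of an algebraic group. One orbit then contains a Zariski open subset. At its points $M_0\subset T(\varphi)+\M^N$. Setting the split variables equal to zero gives $M_0\subset T(\psi)+\M^N$, a contradiction.
\end{proof}

For $W=\emptyset$ and $W=A_1$ we use Arnold's classification of functions and of functions on a manifold with boundary $b=0$ \cite[\S\S15--17]{AGV}. A core which is not in the first two blocks of the table deforms, up to squares, into one of the families $P_8$, $X_9$, $J_{10}$ or $F_{1,0}$, $K_{4,2}$, $L_6$. These are weighted homogeneous, so their moduli are also moduli for contact equivalence, and Lemma \ref{modulus} applies.

\begin{prop}\label{nec}
Let $f$ be simple, with $W\neq\emptyset,A_1$. Then the Hessian in $z$ is non-degenerate, so that we may take $\psi$ independent of $z$. Moreover one of the following holds:
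\begin{enumerate}
\item[a)] $W=A_k$ with $k\geq2$, and $a_3$ occurs in $\psi$;
\item[b)] $W=A_2$, $\psi\in\M^2$, and $a_2^2$ or $a_2a_3$ occurs;
\item[c)] $W=A_2A_1$, and $a_3$ and $b^2$ occur;
\item[d)] $W=A_2A_2$, and $a_3$ and $b_3$ occur.
\end{enumerate}
\end{prop}
\begin{proof}
A small deformation can make any chosen branches ordinary and can raise the rank of the Hessian at will. We use this throughout.

In each line below, let $M$ consist of all functions whose weighted order is at least the common weight of the given monomials.
\begin{center}
\begin{tabular}{cll}
1)&$A_k$ $(k\geq3)$ or $D_k$&$a_2^2,\ a_4$\\
2)&$A_2$&$a_2^3,\ a_3^2$\\
3)&$A_1A_1$&$b^2,\ bc,\ c^2$\\
4)&$A_2A_1$, with $b$ of weight 1&$a_3,\ a_2b,\ b^3$\\
5)&$A_k$ $(k\geq2)$, with one variable $z$ of weight 1&$a_3,\ a_2z,\ z^3$
\end{tabular}
\end{center}
Modulo terms of higher weight, $T(\psi)$ is spanned by the images of $\psi$ under the Euler fields of the branches and, in 5), under $z\partial/\partial z$. Indeed $\psi$ itself is a combination of these. In each line there are more monomials than fields, so Lemma \ref{modulus} applies. In particular no special branch has type $D$.

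For $W=E_6,E_7,E_8$, let $M$ be the ideal of all cores with $d=0$. Here $(d_2,d_3)=(5,6),(6,8),(8,12)$. For $j\geq1$, the function $\delta_j\psi$ has weighted order greater than 4, and its linear terms have weight at least $2d_2-2>d_3$. So the projection of $T(\psi)$ to the span of $a_2^2,a_{d_2},a_{d_3}$ is spanned by $\psi$ and $\delta_0\psi$. Lemma \ref{modulus} excludes these types too.

Now let $W=A_{k_1}\cdots A_{k_e}$, and again let $M$ be the ideal of all cores with $d=0$. Put $K'=\sum k_i$. A basis of $M/\M M$ is given by the $K'-e$ coordinates of weight at least 3 and the quadratic monomials in the $e$ coordinates of weight 2. So its dimension is $K'+e(e-1)/2$. The ideal $T(\psi)\subset M$ has $K'+1$ generators. If $k_i\geq3$, then the generator $\delta_{k_i-1}\psi$ lies in $\M M$, because for $j\geq3$ the weight of $\delta_{k_i-1}a_j$ exceeds both $k_i+1$ and 4. Simplicity therefore requires
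$$e(e-1)/2\leq1-\#\{i:k_i\geq3\}.$$
Together with 3), this leaves $W=A_k$, $A_2A_1$ and $A_2A_2$.

Each of these contains some $A_k$ with $k\geq2$, so the Hessian is non-degenerate by 5). For $W=A_k$, lines 1) and 2) give a) or b). For $W=A_2A_1$, line 4) shows that $b^2$ occurs. If $a_3$ does not occur, take $M=\M^2$ for $A_2A_1$ and $M=\langle b_3\rangle+\M^2$ for $A_2A_2$. Then $\dim M/\M M$ is 6 or 7, while $T(\psi)\subset M$ has 4 or 5 generators respectively. So $a_3$ occurs, and by symmetry so does $b_3$.
\end{proof}

\subsection{Normal forms}

For $A_k$, let $y_0,\dots,y_k$ be the roots of the polynomial, so that $\sum y_i=0$. The power sums $s_j=\sum y_i^j$, $2\leq j\leq k+1$, are coordinates, with $s_2=-2a_2$ and $s_3=-3a_3$. Given $\psi$, put
$$R(y)=\sum_jj\,\frac{\partial\psi}{\partial s_j}\,y^{j-1},$$
and let $\bar R$ be the mean of the $R(y_i)$. We may take generators with $\delta_j\psi=\sum_iy_i^{j+1}(R(y_i)-\bar R)$ for $0\leq j<k$. By Vandermonde's determinant,
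\begin{equation}\label{crit}
\text{all $\delta_j\psi$ vanish at a point}\iff R(y_0)=\dots=R(y_k)\text{ there.}
\end{equation}

\begin{prop}\label{normal}
A core of finite codimension satisfying one of a)--d) is equivalent to one in the table, and the codimensions are as stated.
\end{prop}
\begin{proof}
Here $d=0$, so $T=I$. If $I(\psi)=I(\psi')$, then $\psi\sim\psi'$, as in \cite{MY}. Indeed, on the line through $\psi$ and $\psi'$ the ideal is constant outside a finite set, and it contains $\psi'-\psi$. In particular, terms of sufficiently high order can be dropped.

Next, write $\psi=\psi_0+(\text{higher weight})$ with $\psi_0$ weighted homogeneous. A term of higher weight lying in $I(\psi_0)=\Theta\psi_0$ can be removed, up to terms of still higher weight, by the flow of a field of positive weight. So we may assume that $\psi-\psi_0$ is a combination of monomials from a basis of $\OO/I(\psi_0)$.

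a) Take $\psi_0=a_3$. The functions $a_2,\delta_0a_3,\dots,\delta_{k-2}a_3$ are weighted homogeneous coordinates, and $\delta_{k-1}a_3$ has weight $k+2$. So $\OO/I(a_3)=\C\{a_2\}$ if $k$ is odd. If $k$ is even, (\ref{crit}) shows that $I(a_3)$ vanishes only at the origin, since an odd number of roots $\pm\eta$ can add up to zero only if $\eta=0$. Hence $\OO/I(a_3)=\C\{a_2\}/\langle a_2^{k/2+1}\rangle$ in this case.

Thus $\psi=a_3+h(a_2)$, where $h$ has order $m\geq2$, possibly infinite. As $2m\neq3$, the functions $\psi$ and $\delta_0\psi$ generate $\langle a_3,a_2^m\rangle$. Put $J=I(a_3)+\langle a_2^m\rangle$. For $j\geq1$ we have $\delta_ja_2\in I(a_3)+\langle a_2^2\rangle$, so $h'\delta_ja_2\in\M J$. Therefore $I(\psi)=J$. This ideal depends only on $m$, and it equals $I(a_3)$ if $k$ is even and $m\geq k/2+1$.

b) We have $I(a_2^2)=\langle a_2^2,a_2a_3\rangle$. So if $a_2^2$ occurs, we may take $\psi=a_2^2+h(a_3)$ with $h$ of order $m\geq2$. Then $I(\psi)=\langle a_2^2,a_2a_3,a_3^m\rangle$. Otherwise $\psi_0=a_2a_3$ and $I(\psi_0)=\langle a_2a_3,9a_3^2-2a_2^3\rangle$. The quotient has basis $1,a_2,a_3,a_2^2,a_2^3$.

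c), d) Take $\psi_0=a_3+b^2$, with $b$ of weight $3/2$, or $\psi_0=a_3+b_3$. Then $I(\psi_0)=\langle a_3,b^2,a_2^2\rangle$ or $\langle a_3,b_3,a_2^2,b_2^2\rangle$.

In each of the last three cases exactly one basis monomial has weight greater than that of $\psi_0$, namely $a_2^3$, $a_2b$ or $a_2b_2$. Its coefficient can be scaled to 0 or 1. When it is 1, a direct computation gives $I(\psi)=I(\psi_0)+\langle\text{that monomial}\rangle$.
\end{proof}

\subsection{Simplicity of the normal forms}

Let $\varphi_t$ be a deformation of (\ref{form}), with $\psi$ in the table. By Lemma \ref{split} we may assume that only the core $\psi_t$ varies. At points where a split variable is non-zero, $I(\varphi_t)=\OO$ and the multigerm is stable. At the other points its core is the core of the germ of $\psi_t$. Only finitely many types occur, and the codimension is bounded by semicontinuity. So it suffices to show that \emph{every nearby germ of $\psi_t$ is stable or has its core in the table}.

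For $W=\emptyset$ and $W=A_1$ this is part of Arnold's classification. In cases a)--d) it holds at the origin by Proposition \ref{normal}. Indeed, the monomials required there still occur, and if a branch becomes ordinary the core becomes $0$ or $B_2$, or satisfies a). Now consider a non-stable point other than the origin.

\emph{Case a).} For $\psi$ at the origin, $R(y)$ has a zero of order exactly 2. So for $\psi_t$ the function $R-\bar R$ has two small zeros, counted with multiplicity. By (\ref{crit}) all the $y_i$ are among them. The $y_i$ are not all equal, so they form two clusters, at points $\eta$ with $R'(\eta)\neq0$. The coefficient in $\psi_t$ of the second power sum of the cluster centred at $\eta$ is $R'(\eta)/2$. Hence all the local branches are ordinary. The stratum has dimension 1, so the core is a function of one variable, of type $A_\mu$.

\emph{Case b).} The Hessian of $\psi_t$ is non-zero, so off the cusp $V$ we only get $A_\mu$. At a smooth point of $V$ the local branch is a fold. If it is ordinary, the core is a function of one variable. Otherwise $d\psi_t=0$. For $\psi=a_2^2+a_3^m$ the Hessian is non-zero on the tangent line to $V$, since this line is close to the $a_2$-axis. This gives some $B_j$. For $\psi=a_2a_3+\e a_2^3$ the Hessian is non-degenerate, which gives $B_2$ or some $C_j$.

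\emph{Cases c) and d).} Since $\partial\psi_t/\partial a_3\neq0$, the point $a$ lies on the cusp, say $a=(-3s^2,2s^3)$. If $s\neq0$, the local fold is ordinary, because $\partial/\partial a_3$ is transverse to the cusp. The same holds for $b$ in case d).

In c) with $a\neq0$, the core is therefore a germ of a deformation of $2s^3+b^2-3\e s^2b$, which has type $F_4$. If $a=0$ and $b\neq0$, then $b$ is a $z$-variable with $\partial^2\psi_t/\partial b^2\neq0$. So the core is $0$ or satisfies a).

In d) with $a,b\neq0$, the core is a germ of a deformation of $2s^3+2s'^3+9\e s^2s'^2$, which has type $D_4$. Finally let $a=0$ and $b\neq0$. The function $\psi_t(0,0,-3s'^2,2s'^3)$ is a deformation of $2s'^3$ which is always critical at $s'=0$. Any other critical point is thus non-degenerate, and again the core is $0$ or satisfies a). This completes the proof of Theorem \ref{main}. \qed

\subsection{Augmentations and concatenations}

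Let $f$ be a non-stable $\A$-finite corank 1 multigerm with a 1-parameter stable unfolding $\tilde f=(f_\lambda,\lambda)$. Its augmentation by a function $g\in\M^2$ is $A_{\tilde f,g}(f)(x,w)=(f_{g(w)}(x),w)$. The next two results remove the restrictions in the criteria of \cite{BO1} and \cite[Theorem 4.7]{ORW}, for corank 1 and $n\geq p$.

\begin{coro}
$A_{\tilde f,g}(f)$ is simple if and only if one of the following holds:
\begin{enumerate}
\item[i)] $f$ has codimension 1 and $g$ is simple;
\item[ii)] $f$ is simple and $g$ is Morse;
\item[iii)] the pair formed by the core of $f$ and $g$ is, up to squares, $(B_2,A_2)$, $(A_2,A_j)$ or $(A_j,A_2)$, with $j=2,3,4$.
\end{enumerate}
\end{coro}
\begin{proof}
An equivalence between $\tilde f$ and $F\times\mathrm{id}$ turns $\lambda$ into a function $\varphi$ with $f=f_\varphi$. The augmentation is $f_{\varphi-g}$, with core $\psi-g$. If $g$ is Morse, this is the core of $f$. Otherwise the Hessian is degenerate, so simplicity forces $W=\emptyset$ or $A_1$. If $W=\emptyset$, then either $\psi$ is Morse, which gives i), or $\psi-g$ is a sum of two degenerate functions in separate variables. Such a sum is simple only when it is $D_4$, $E_6$ or $E_8$. If $W=A_1$, there is no term $bw$, so the core must be $F_4$.
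\end{proof}

\begin{coro}\label{augconc}
Let $k\geq2$. The multigerm formed by $A_{\tilde f,w^k}(f)$ and a fold with discriminant $w=0$ is simple if and only if either $f$ has codimension 1, or $k=2$ and the core of $f$ is $z^3$ (with $W=\emptyset$) or $a_3+a_2^2$ (with $W=A_2$).
\end{coro}
\begin{proof}
The new fold is special and the core is $\psi-b^k$. The only entries of this form in the table are $B_k$, $F_4$ and $a_3+b^2$.
\end{proof}

\section{Simple multigerms to the plane}

By Section 3, it remains to treat corank 1 multigerms with $p=2$, $\nu\geq2$ and $K\in\{3,4\}$. Let $(x,t)$ be coordinates in the target, and let $Q$ be a sum of $n-2$ squares. Write $[P]$ for the projection to the plane of the hypersurface $P(x,y)+t+Q=0$. Write $\langle P\rangle$ for that of $P(t,y)+x+Q=0$.

\begin{teo}\label{plane}
A corank 1 multigerm with $p=2$ and $\nu\geq2$ is simple if and only if it is equivalent to one of the following, where $\e\in\{0,1\}$ and $l,m\geq1$:
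\begin{enumerate}
\item[0)] the monogerms $[y^5+xy+\e y^7]$, $[y^5+xy^2+y^6]$, $[y^5+xy^2+\e y^9]$ and $[y^4+x^2y+\e y^5]$;
\item[1)] $[y^3+x^ly]$, $[y^2+x^2]$, with $l\geq2$;
\item[2)] $[y^3+x^ly]$, $\langle y^3+t^my\rangle$;
\item[3)] $[y^3+x^ly]$, $\langle y^2\rangle$, $\langle y^2+t^m\rangle$;
\item[4)] $[y^3+x^ly]$, $[y^2+x^2]$, $\langle y^2\rangle$;
\item[5)] $[y^3+xy]$, $[y^2]$, $\langle y^2\rangle$;
\item[6)] $[y^4+x^ly^2+x^my]$, $\langle y^2\rangle$, with $l=1$, or with $m\leq2$ and $l\leq2m$;
\item[7)] $[y^4+xy]$, $[y^2+\e x^2]$.
\end{enumerate}
\end{teo}
\begin{proof}
By \cite{Rie} and \cite{RR}, the germs 0) are exactly the monogerms with $\nu\geq2$ which are adjacent to finitely many classes of monogerms. When $r\geq2$ all branches have type $A$. Each branch has a \emph{tangent line} $\operatorname{im}df_i$, and $\gamma$ can have rank 1 only if these lines coincide.

Consider a multigerm of type $A_3$ or $A_2A_1$ whose tangent lines differ from $x=0$. By versality and a change $t\mapsto t+h(x)$, it can be written as
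$$[y^4+q_1y^2+q_2y]\qquad\text{or}\qquad[y^3+q_1y],\ [y^2+q_2],$$
with $q_i=q_i(x)$. Let $l$ and $m$ be the orders of $q_1$ and $q_2$. Its map $\gamma$ has rank 1 if and only if $l,m\geq2$. We may reparametrise $x$, and we may replace $(q_1,q_2)$ by $(u^2q_1,u^3q_2)$ for a unit $u(x)$. Both changes preserve the line $x=0$, and hence the fold $\langle y^2\rangle$. By the implicit function theorem they reduce $(q_1,q_2)$ to $(x^l,x^m)$ when $l,m$ are finite and $3l\neq2m$.

\emph{Non-simple germs.} Suppose the discriminant has three Puiseux expansions $t=c_ix^w+o(x^w)$, with $w>1$ and distinct $c_i$. Then $(c_1-c_3)/(c_2-c_3)$ is an invariant, up to finitely many choices. This ratio is non-constant in each of the following irreducible families, so none of their members is simple:
\begin{itemize}
\item three folds with a common tangent line ($w=2$);
\item $A_3$ or $A_2A_1$ with $l\geq2$ and $m\geq3$ ($w=4$ or $3$);
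\item $A_2A_2$ with a common tangent line ($w=3/2$);
\item $A_3A_1$ with a common tangent line and $m\geq2$ ($w=2$).
\end{itemize}
Four folds have a cross-ratio. An $A_2A_1A_1$ with a common tangent line deforms to three tangent folds: move the two folds so that they touch the discriminant of the first branch at a nearby smooth point.

\emph{Normal forms.} If $K=3$ and $r\geq2$, only 1) remains. Let $K=4$. In each computation below, $H\subset\Lambda$ is a graph over two coordinates $x,t$, and $T(H)\subset\OO^2$ has four generators. We find a module $N$ which equals $T(H)$ throughout a connected family and contains its velocities. Lemma \ref{damon} ii) then shows that the family is a single class. It suffices to compute modulo $\M N$.

Take $A_2A_2$ with distinct tangent lines, or $A_2A_1A_1$ with neither fold tangent to the $A_2$ branch. Put $t=a_3$, and $x=b_3$ or $x=b$ respectively. The other coordinates are functions $g_1=a_2$, and $g_2=b_2$ or $g_2=c$, of $(x,t)$. The orders $l$ of $g_1(x,0)$ and $m$ of $g_2(0,t)$ are finite by $\A$-finiteness. Put $N=\langle x^l,t\rangle\oplus\langle x,t^m\rangle$. Then $(g_1,g_2)\equiv(\alpha x^l+\beta t,\ \alpha't^m+\beta'x)$, with $\alpha\alpha'\neq0$, and with $\beta'\neq0$ in the second case. The generators are congruent to $(2\alpha x^l-\beta t,-3m\alpha't^m)$, $(9t,0)$, and
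$$(-3l\alpha x^l,\,2\alpha't^m-\beta'x),\ (0,9x)\qquad\text{or}\qquad(l\alpha x^l,\,\beta'x),\ (0,\,\alpha't^m+\beta'x).$$
They generate $N$, because $9lm\neq4$ and $3lm\neq2$. This gives 2) and 3).

Take $A_2A_1A_1$ with exactly one fold tangent to the $A_2$ branch, and let the other fold be $\langle y^2\rangle$. Then either $m=2$, which gives 4), or $l=1$ and $m\geq3$. In the latter case put $(b,a_3)=(x,t)$ and $(a_2,c)=(x,t+q)$, with $q(x)\in\M^3$. The generators are
$$(2x,-3t),\quad(9t,2x^2),\quad(x,xq'),\quad(0,t+q).$$
They generate $N=\langle(x,0),(0,t),(9t,2x^2)\rangle$, since $(0,x^3)\in\M N$. This gives 5).

Take $A_3A_1$ with distinct tangent lines, and let the fold be $\langle y^2\rangle$. Then $l=1$ or $m\leq2$. To obtain 6) we must show that all $l\geq2m$, including $l=\infty$, give the same class. Put $(b,a_4)=(x,t)$ and $(a_2,a_3)=(q,x^m)$, with $q(x)\in\M^{2m}$. The generators are
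$$(2q,3x^m),\quad(xq',mx^m),\quad(6x^m,8t-2q^2),\quad(16t-4q^2,-8qx^m).$$
They generate $N=\langle(0,x^m),(3x^m,4t),(t,0)\rangle$, since $(x^{2m},0)\in\M N$.

Take $A_3A_1$ with a common tangent line. Then $m=1$, so the first branch is equivalent to $[y^4+xy]$ by Lemma \ref{split}. Put $(a_3,a_4)=(x,t)$ and $(a_2,b)=(0,t+q)$, with $q(x)\in\M^2$. The generators are
$$(0,4t+3xq'),\quad(6x,-8tq'),\quad(16t,3x^2),\quad(0,t+q).$$
If $q$ has order 2 they generate $\langle x,t\rangle\oplus\langle x^2,t\rangle$. If $q\in\M^3$ they generate $\langle(x,0),(0,t),(16t,3x^2)\rangle$. This gives 7).

\emph{Simplicity.} The listed germs are stable off the origin, hence $\A$-finite. Let $f'$ be a nearby multigerm. Its codimension is bounded, and each series has only finitely many members of bounded codimension.

Suppose first that $\nu(f')=1$. If $K(f')=2$, then (\ref{smooth}) makes all branches ordinary, and the core is a function of one variable. If $K(f')=3$, then $d=0$, and (\ref{smooth}) leaves only the cores $0$, $B_j$ and those satisfying a). So $f'$ appears in Theorem \ref{main}.

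If $\nu(f')\geq2$ and $K(f')=K(f)$, then $f'$ has the type of $f$. It is again in the list, because the non-simple families above are closed.

It remains to consider $K(f)=4$ and $K(f')=3$, with $f'$ of rank 1. All the tangent lines of $f'$ then coincide, which is impossible in 2) and 3). In 4)--6), $f'$ must be a deformation of the part in square brackets, of the same type and with $l,m\geq2$. Hence $m=2$, and $f'$ is a sub-multigerm of a germ 4) or 6). In 7), $f'$ contains a multigerm with $K\geq2$ coming from the codimension 1 branch $[y^4+xy]$. Such a multigerm is equivalent to that branch or is stable, so its map $\gamma$ has rank 2, a contradiction.

In 0) we need only consider $f'$ with two branches, so of type $A_2A_1$, near a monogerm $[P]$ of multiplicity 5. Let $\tilde P$ be the deformed function. Rank 1 would mean that $\partial\tilde P/\partial x$ minus a constant has a double zero at the $A_2$ point and a zero at the $A_1$ point. This is impossible, since $\partial P/\partial x$ is $y$ or $y^2$.
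\end{proof}

\section{Simple multigerms from $\C^3$ to $\C^3$}

Let $n=p=3$ and $r\geq2$. A simple multigerm has $K\leq4$ by Theorem \ref{opsu}, so it has no corank 2 branch. Applying Theorem \ref{main} with $K+d=4$ and condition (\ref{smooth}), we get the following.

\begin{coro}
The non-stable simple multigerms from $\C^3$ to $\C^3$ with more than one branch are exactly the $f_\varphi$ in the table below. Here:
\begin{itemize}
\item $g$ is a simple function of two variables;
\item $\beta$ is $b+z^{j+1}$ $(j\geq1)$, $b^m+z^2$ $(m\geq2)$, $bz+z^m$ $(m\geq3)$ or $b^2+z^3$;
\item $\chi$ is $a_2^2+a_3^j$ $(j\geq1)$ or $a_2a_3+\e a_2^3$.
\end{itemize}
\begin{center}
\begin{tabular}{|c|l|}\hline
Type&$\varphi$\qquad$(j\geq1,\ m\geq2,\ \e\in\{0,1\})$\\\hline
$A_1A_1$&$a+b+g(z_1,z_2)$\\\hline
$A_2A_1$&$a_2+\beta$;\quad $a_3+b+z^2$\\\hline
$A_3A_1$&$a_2+b^j$;\quad $a_3+a_2^m+b$\\\hline
$A_2A_2$&$a_2+b_2$;\quad $\chi+b_2$;\quad $a_3+b_3+\e a_2b_2$\\\hline
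$A_1A_1A_1$&$a+\beta+c$\\\hline
$A_2A_1A_1$&$a_2+b^j+c$;\quad $\chi+b+c$;\quad $a_3+b^2+\e a_2b+c$\\\hline
$A_1A_1A_1A_1$&$a+b^j+c+e$\\\hline
\end{tabular}
\end{center}
\end{coro}

\begin{rem}\rm
The following simple germs are missing from the final table of \cite{ORW}.
\begin{enumerate}
\item[i)] The series $\{(x^3+(yz+z^m)x,y,z);(x,y^2,z)\}$, $m\geq3$, with core $C_m$.
\item[ii)] The four classes with core $a_2a_3+\e a_2^3$, of types $A_2A_2$ and $A_2A_1A_1$.
\item[iii)] The two trigerms with core $a_3+b^2+\e a_2b$. For $\e=0$ this is
$$\{(x^3+yx,y,z);(x^2+z^2,y,z);(x,y,z^2)\}.$$
In \cite[Section 5.3]{ORW} it is discarded by the converse part of Theorem 4.7 of that paper. Corollary \ref{augconc} shows that it is simple.
\end{enumerate}
The following entries of that table are not simple.
\begin{enumerate}
\item[i)] $\{(x^3+yx,y,z);(x^2+z^k,y,z)\}$ for $k\geq3$, with core $a_3+z^k$.
\item[ii)] $\{(x^3+(y^2+z^{\mu+1})x,y,z);(x,y^2,z)\}$ for $\mu\geq3$, with core $b^2+z^{\mu+1}$.
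\item[iii)] The whole series $3_\mu A_1A_1$, which has two special folds.
\end{enumerate}
\end{rem}

\end{document}
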